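\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\i{{\bf i}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\k{{\bf k}}
\def\L{{\mathcal L}}
\def\Re{{\rm Re}\,}
\def\qed{{\hfill $\Box$}}

\begin{document}

\title{The general triangular solution of the Schlesinger system\\ and multiple periods of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the Schlesinger system for triangular $(p\times p)$-matrices with arbitrary complex eigenvalues, resonant ones included. Every solution is expressed through finitely many integrals of Euler type of multiplicity less than $p$. When the eigenvalues form arithmetic progressions with a common rational difference $q$, these integrals are periods on powers of a superelliptic curve. They extend the family of Dragovi\'c, Gontsov and Shramchenko, which has at most $(p-1)(N-1)$ parameters for $N$ poles, to the whole family with $p(p-1)(N-1)/2$ parameters. We also prove that ordinary periods do not suffice. For $q$ irrational or with a large denominator, we find the exact number of new transcendental functions on each superdiagonal.
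\end{abstract}

\tableofcontents

\section{Introduction}

Let $a=(a_1,\ldots,a_N)$, $N\geqslant2$, vary in a small polydisc $D\subset\C^N\setminus\bigcup_{i\ne j}\{a_i=a_j\}$ with centre $a^0$. The Schlesinger system for $(p\times p)$-matrices,
\begin{equation}\label{Schl}
dB^{(i)}=-\sum_{j\ne i}[B^{(i)},B^{(j)}]\,d\ln(a_i-a_j),\qquad i=1,\ldots,N,
\end{equation}
is the compatibility condition of the linear equations
\begin{equation}\label{Lax}
\frac{\partial Y}{\partial z}=\sum_{j=1}^N\frac{B^{(j)}}{z-a_j}\,Y,\qquad
\frac{\partial Y}{\partial a_i}=-\frac{B^{(i)}}{z-a_i}\,Y.
\end{equation}
It is completely integrable, so its solutions correspond bijectively to their values at $a^0$. The sum $\sum_iB^{(i)}$ is constant, and so are the eigenvalues $\beta_i^1,\ldots,\beta_i^p$ of $B^{(i)}$, called the {\it exponents}.

Upper triangular initial data give an upper triangular solution $B^{(i)}=(b_i^{kl})$, with $b_i^{kk}=\beta_i^k$. We call it {\it normalized} if $\sum_iB^{(i)}$ is diagonal. A constant unipotent conjugation achieves this whenever the sum is diagonalizable. For fixed exponents, the normalized solutions depend on $p(p-1)(N-1)/2$ parameters.

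V.\,Dragovi\'c, R.\,Gontsov and V.\,Shramchenko \cite{DGS}, extending \cite{DS}, studied the case
\begin{equation}\label{prog}
\beta_i^k-\beta_i^{k+1}=q\qquad\mbox{for all } i,k,
\end{equation}
with $q=n/m\ne0$, where $n$ and $m>0$ are coprime. Their main theorem gives the solutions
\begin{equation}\label{old}
b_i^{kl}=\oint_{\gamma_{l-k}}\frac{w^{(l-k)n}\,dz}{z-a_i},
\end{equation}
where the $\gamma_j$ are cycles on the (suitably punctured) Riemann surface $X_a$ of the superelliptic curve $w^m=(z-a_1)\ldots(z-a_N)$. The entries \eqref{old} are constant along each superdiagonal, which makes the terms of \eqref{Schl} that are quadratic in them cancel. The family has at most $(p-1)(N-1)$ parameters, so it misses almost all solutions once $p\geqslant3$.

V.\,Leksin \cite{Le1,Le2} gave further hypergeometric integrals for triangular solutions, in particular for exponents in arithmetic progression. A.\,Al Ghabra, B.\,Pich\'e and V.\,Shramchenko \cite{APS} solved the Fuchsian system with coefficients \eqref{old}. For unrestricted triangular solutions, B.\,Dubrovin and M.\,Mazzocco \cite{DM} reduced \eqref{Schl} to a chain of inhomogeneous Lauricella systems. R.\,Gontsov and V.\,Leksin \cite{GL} treated $p=3$ by variation of constants, which leads to integrals along paths in the space of the variables $a$.

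We remove the restrictions both on the exponents and on the solutions. Theorem \ref{thm1} in Section \ref{s_main} constructs solutions, together with the matrix $Y$, by multiple integrals over arcs in the $z$-sphere. Theorem \ref{thm2} in Section \ref{s_compl} shows that the weights of an explicit system of arcs are global coordinates on the set of {\it all} normalized solutions, for {\it all} complex exponents. Proposition \ref{prop1} then removes the normalization. In Section \ref{s_super} we return to the curve $X_a$ and also obtain larger families of rational solutions.

One may ask whether the general solution can still be expressed through ordinary periods, as it can for $p=2$. Theorem \ref{thm3} in Section \ref{s_ind} gives a negative answer for $N,p\geqslant3$. Under an explicit condition on $q$, the $r$-th superdiagonal contributes exactly
\begin{equation}\label{count}
\Delta_r=(N-1)\Bigl(\frac1r\sum_{d|r}\mu(d)N^{r/d}-N+1\Bigr),\qquad 2\leqslant r\leqslant p-1,
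\end{equation}
new algebraically independent functions. Here $\mu$ is the M\"obius function.

Several ideas are borrowed. Solving a triangular Riemann--Hilbert problem by successive Cauchy integrals is classical \cite{Ch}, and the passage to a nonlinear equation is the dressing method \cite{ZS}. Our integrands resemble those of \cite{SV}. Section \ref{s_ind} uses the Knizhnik--Zamolodchikov connection on a free Lie algebra (see \cite{AN}) and standard arguments on monodromy groups from \cite[Ch.\,1]{Ka}. Its plan follows R.\,Hain's study of the Johnson homomorphism \cite{Ha}.

\section{The general upper triangular Schlesinger system}

Fix arbitrary complex exponents. For $k<l$ put $\beta_i^{kl}=\beta_i^k-\beta_i^l$ and
$$
\Lambda_i={\rm diag}(\beta_i^1,\ldots,\beta_i^p),\qquad
\Phi(z)=\prod_{j=1}^N(z-a_j)^{\Lambda_j},\qquad
\Phi_{kl}(z)=\prod_{j=1}^N(z-a_j)^{\beta_j^{kl}}.
$$
We write $E_{kl}$ for the matrix units and $\partial_i$ for $\partial/\partial a_i$.

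\subsection{Arbitrary exponents and solutions via multiple periods}\label{s_main}

The points $a_1,\ldots,a_N,\infty$ are called {\it marked}. A point $a_j$ is {\it $(k,l)$-admissible} if $\Re\beta_j^{kl}>0$ or $\beta_j^{kl}=0$. The point $\infty$ is $(k,l)$-admissible if $\Re\sum_j\beta_j^{kl}<0$. Thus $\Phi_{kl}$ is bounded in sectors at a finite admissible point, and it decays like a power at an admissible infinity.

A {\it network} is a finite set of smooth oriented simple arcs on the Riemann sphere with the following properties. The two ends of an arc may coincide.
\begin{itemize}
\item The interiors of the arcs are disjoint and contain no marked points and no ends. Each arc is straight near its ends, and arcs approach a common end from different directions. At infinity this means that they are non-parallel rays.
\item Each arc $e$ carries a {\it type} $(k,l)$ with $k<l$, a branch of $\Phi_{kl}$, and a {\it weight} $c_e\in\C$.
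\item Each end of an arc of type $(k,l)$ is either $(k,l)$-admissible or unmarked. Unmarked ends are called {\it nodes}.
\end{itemize}
For an arc of type $(k,l)$ put $J_e(t)=I+2\pi\i\,c_e\Phi_{kl}(t)E_{kl}$. The network is {\it balanced} if at each node $v$
\begin{equation}\label{bal}
\prod J_e(v)^{\pm1}=I.
\end{equation}
The product runs clockwise over the ends at $v$, with the plus sign for outgoing ones. For any local branch of $\Phi$ we have $J_e=\Phi C_e\Phi^{-1}$, where $C_e$ depends on neither $t$ nor $a$. So \eqref{bal} is a relation among the weights alone.

We draw the network for $a=a^0$ and move it by the diffeomorphism $h_a(t)=t+\sum_j\chi_j(t)(a_j-a_j^0)$. Here $\chi_j$ is a smooth function that equals $1$ near $a_j^0$ and vanishes outside a small disc about $a_j^0$. The nodes stay fixed, and an end at $a_j$ is translated with $a_j$.

Let $\gamma_{kl}=\sum c_ee$ be the weighted sum of the arcs of type $(k,l)$. For a sequence $\k=(k_0<k_1<\ldots<k_r)$, $r\geqslant1$, put $\gamma_\k=\gamma_{k_0k_1}\times\ldots\times\gamma_{k_{r-1}k_r}$ and
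\begin{equation}\label{forms}
\varphi^\k=\frac{\Phi_{k_0k_1}(t_1)\ldots\Phi_{k_{r-1}k_r}(t_r)}{(t_2-t_1)\ldots(t_r-t_{r-1})}\,dt_1\ldots dt_r,\qquad
\Omega_i^\k=\Bigl(\sum_{s=1}^r\frac{\beta_i^{k_{s-1}k_s}}{t_s-a_i}\Bigr)\varphi^\k.
\end{equation}
Define an upper unipotent matrix $\Psi(z,a)$ by
\begin{equation}\label{Psi}
\Psi_{kl}=\sum_{\k:\,k\to l}\ \int_{\gamma_\k}\frac{\varphi^\k}{z-t_r},\qquad k<l,
\end{equation}
where the sum runs over the $2^{l-k-1}$ sequences with $k_0=k$ and $k_r=l$.

\begin{theorem}\label{thm1}
For arbitrary complex exponents and any balanced network, the matrices
\begin{equation}\label{B}
B^{(i)}=\Lambda_i-\lim_{z\to\infty}z\,\partial_i\Psi
\end{equation}
form a normalized triangular solution of \eqref{Schl} with these exponents, and $Y=\Psi\Phi$ solves \eqref{Lax}. For each $i$ such that $\beta_i^1,\ldots,\beta_i^p$ are distinct, the entries are given by the absolutely convergent integrals
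\begin{equation}\label{b}
b_i^{kl}(a)=\sum_{\k:\,k\to l}\ \int_{\gamma_\k}\Omega_i^\k,\qquad k<l.
\end{equation}
\end{theorem}

\begin{remark}
{\rm If two exponents at $a_i$ coincide, an integrand may fail to vanish at the moving end $a_i$. Formula \eqref{B} includes the resulting contributions of that end.}
\end{remark}

The proof requires some control of $\Psi$ near the ends of the arcs.

\subsection{The local behaviour of the integrals}

\begin{lemma}\label{lem1}
The integrals \eqref{Psi} converge absolutely and are holomorphic in $(z,a)$ for $z$ off the network. The boundary values on the two sides of an arc $e$ satisfy $\Psi_{\rm right}=\Psi_{\rm left}J_e$. There is $\delta>0$ such that the following bounds hold for every $\epsilon>0$, uniformly in $a$.
\begin{enumerate}
\item[\rm(a)] Near a node or a finite marked point $v$, the matrices $\Psi$ and $(z-v)\partial_z\Psi$ are $O(|z-v|^{-\epsilon})$. The same bound holds for $\partial_i\Psi$ if $v\ne a_i$, and for $(\partial_i+\partial_z)\Psi$ if $v=a_i$.
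\item[\rm(b)] Near infinity, $\Psi-I$, $z\,\partial_z\Psi$ and $\partial_i\Psi$ are $O(|z|^{-\delta})$.
\end{enumerate}
\end{lemma}

{\it Proof.} Choose $0<\delta<1$ so that $\Phi_{kl}=O(|t|^{-\delta})$ whenever $\infty$ is $(k,l)$-admissible, and assume $\epsilon<1$. Formula \eqref{Psi} is the iteration of
\begin{equation}\label{rec}
\Psi_{kl}(z)=\sum_{s=k}^{l-1}\int_{\gamma_{sl}}\frac{f_{ksl}(t)\,dt}{z-t},\qquad f_{ksl}=\Psi_{ks}\Phi_{sl},\qquad\Psi_{kk}=1.
\end{equation}
We bound $\Psi_{kl}$ by induction on $l$. The function $\Psi_{ks}$ involves only arcs of types $(k',s')$ with $s'\leqslant s$. Hence $f_{ksl}$ is holomorphic near the interior of each arc of $\gamma_{sl}$, and in a narrow angle around each of its ends. In such an angle it is $O(|t-v|^{-\epsilon})$ at a finite end $v$ and $O(|t|^{-\delta})$ at infinity.

If $z$ lies outside the angle, then $|z-t|\geqslant{\rm const}\,(|z-v|+|t-v|)$ for $t$ on the arc near $v$. At infinity the same inequality holds for large $z,t$ with $v$ replaced by $0$. The bounds for $\Psi_{kl}$ now follow from
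\begin{equation}\label{est}
\int_0^\infty\frac{\tau^{-\alpha}\,d\tau}{\rho+\tau}=\frac{\pi}{\sin\pi\alpha}\,\rho^{-\alpha},\qquad 0<\alpha<1,
\end{equation}
with $\alpha=\epsilon$ or $\alpha=\delta$. The remaining parts of the arcs contribute $O(1)$ near $v$ and $O(1/z)$ near infinity. If $z$ lies inside the angle, we first turn the end of the arc away from $z$, using Cauchy's theorem. So the bounds hold up to the arcs, and also for the continuation of $\Psi$ through a small angle beyond them.

Consecutive variables in \eqref{Psi} lie on different arcs. Thus \eqref{est} can be iterated with absolute values, which proves absolute convergence. After the substitution $t_s=h_a(\tau_s)$, the integrands are holomorphic in $a$ and have a common integrable majorant. This proves holomorphy and the uniformity of the bounds. The bounds for derivatives follow from Cauchy's inequalities, applied to $\Psi(z,a)$ and, near $a_i$, to $\Psi(a_i+\zeta,a)$.

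Finally, let $e$ have type $(s,l)$. By \eqref{rec} and the Sokhotski--Plemelj formula, only the $l$-th column of $\Psi$ jumps across $e$. From left to right it increases by $2\pi\i\,c_e\Phi_{sl}$ times the $s$-th column. \qed

\subsection{Proof of Theorem \ref{thm1}}

By Lemma \ref{lem1}, the jumps of $Y=\Psi\Phi$ are right multiplications by the constant matrices $C_e$. A change of the branch of $\Phi$ has the same form. Therefore
\begin{align*}
A&=\partial_zY\cdot Y^{-1}=\partial_z\Psi\cdot\Psi^{-1}+\sum_j\frac{\Psi\Lambda_j\Psi^{-1}}{z-a_j},\\
A_i&=\partial_iY\cdot Y^{-1}=\partial_i\Psi\cdot\Psi^{-1}-\frac{\Psi\Lambda_i\Psi^{-1}}{z-a_i}
\end{align*}
are single-valued and holomorphic in $z$ away from the nodes and marked points. Since $\Psi$ is unipotent, $\Psi^{-1}$ is a polynomial in $\Psi$. So it also is $O(|z-v|^{-\epsilon})$ for every $\epsilon>0$, and it tends to $I$ at infinity.

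At a node $v$, condition \eqref{bal} says that the analytic continuation of $Y$ from one sector is single-valued around $v$. It is $O(|z-v|^{-\epsilon})$, so it extends holomorphically to $v$. Its determinant $\det\Phi$ does not vanish there. Hence $A$ and $A_i$ are regular at $v$.

At $a_j$, Lemma \ref{lem1}(a) gives $A=O(|z-a_j|^{-1-\epsilon})$. So $A$ has at most a simple pole. Its residue $B^{(j)}$ is upper triangular with diagonal $\Lambda_j$. The matrices $A_i$ for $i\ne j$, and $A_j+A$, are $O(|z-a_j|^{-\epsilon})$ and hence regular at $a_j$. At infinity, Lemma \ref{lem1}(b) gives $zA\to\sum_j\Lambda_j$ and $A_i\to0$. By Liouville's theorem,
$$
A=\sum_j\frac{B^{(j)}}{z-a_j},\qquad\sum_jB^{(j)}=\sum_j\Lambda_j,\qquad A_i=-\frac{B^{(i)}}{z-a_i}.
$$
This proves \eqref{Lax}, and therefore \eqref{Schl}. The last equality also reads $(z-a_i)\partial_i\Psi=\Psi\Lambda_i-B^{(i)}\Psi$, which gives \eqref{B}.

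Now let the exponents at $a_i$ be distinct. Then $\Re\beta_i^{sl}>0$ whenever an arc of type $(s,l)$ ends at $a_i$. After decreasing $\delta$, on such an arc we have
$$
f_{ksl}=O(|t-a_i|^{\delta}),\qquad\partial_if_{ksl}=O(|t-a_i|^{\delta-1}).
$$
So the moving end contributes nothing, and \eqref{rec} can be differentiated under the integral sign.

At the other finite ends $\partial_if_{ksl}=O(|t-v|^{-\epsilon})$. At infinity $\partial_if_{ksl}=O(|t|^{-1-\delta})$ by induction on $l$. Indeed, $\partial_i\Psi_{ks}$ is a sum of Cauchy integrals of integrable densities over other arcs, so it is $O(1/t)$. Letting $z\to\infty$ along a ray not parallel to any ray of the network, we obtain from \eqref{B}
$$
b_i^{kl}=-\sum_{s=k}^{l-1}\int_{\gamma_{sl}}\partial_if_{ksl}\,dt.
$$
Iterating \eqref{rec} and using $\partial_i\varphi^\k=-\Omega_i^\k$ gives \eqref{b}. The same estimates with absolute values, with $\alpha=1-\delta$ in \eqref{est} at $a_i$, prove absolute convergence. \qed

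\subsection{Completeness of the family of solutions}\label{s_compl}

We now describe a network that gives every solution exactly once. Choose a node $z_0$. For each marked point $P$ choose a thin petal with vertex $z_0$ that contains $P$. The $N+1$ petals should meet only at $z_0$.

For each pair $k<l$ draw one arc $e_P^{kl}$ in the petal of $P$. It is a path from $z_0$ to $P$ if $P$ is $(k,l)$-admissible, and a loop based at $z_0$ around $P$ otherwise. Within a petal the loops are nested and enclose the paths, so there are no crossings. Fix any branches on these arcs.

For each pair $k<l$ single out two marked points $P_{kl}$ and $Q_{kl}$:
\begin{itemize}
\item if $\Re\sum_j\beta_j^{kl}\geqslant0$, take $Q_{kl}=\infty$ and $P_{kl}=a_j$ for some $j$ with $\Re\beta_j^{kl}\geqslant0$;
\item otherwise take $P_{kl}=\infty$ and $Q_{kl}=a_j$ for some $j$ with $\Re\beta_j^{kl}<0$.
\end{itemize}
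The point $Q_{kl}$ is not $(k,l)$-admissible, and we delete its arc of type $(k,l)$. The arc of $P_{kl}$ is either a path, or a loop around a point $a_j$ with $\beta_j^{kl}$ purely imaginary and non-zero. In the second case the values of $\Phi_{kl}$ at its two ends differ.

The $(k,l)$-entry of \eqref{bal} is a linear form in the weights of type $(k,l)$, plus a polynomial in the weights of types with smaller $l-k$. In both cases above, the weight of the arc of $P_{kl}$ has a non-zero coefficient. Hence \eqref{bal} determines these weights recursively, as polynomials in the others. The remaining $N-1$ weights of type $(k,l)$ are free. Denote their vector by $c^{kl}\in\C^{N-1}$.

\begin{theorem}\label{thm2}
For arbitrary complex exponents, Theorem \ref{thm1} applied to this network gives a bijection from the space $\C^{p(p-1)(N-1)/2}$ of free weights onto the set of all normalized triangular solutions with these exponents. For each $a\in D$, the map from the weights to the values $B^{(i)}(a)$ is polynomial and has a polynomial inverse.
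\end{theorem}

{\it Proof.} Fix $a$. By \eqref{Psi} and \eqref{B},
$$
\bigl(b_1^{kl},\ldots,b_N^{kl}\bigr)=L_{kl}\,c^{kl}+F_{kl}.
$$
Here $L_{kl}$ is a linear map from $\C^{N-1}$ to the hyperplane $\sum_ib_i=0$, and $F_{kl}$ is a polynomial without constant term in the $c^{k'l'}$ with $l'-k'<l-k$. It suffices to prove that each $L_{kl}$ is injective. It is then bijective, and these equations can be solved recursively for any normalized initial data.

Suppose $L_{kl}c^{kl}=0$, and set all other free weights to zero. Then only arcs of type $(k,l)$ have non-zero weights. So $\Psi=I+\psi E_{kl}$, where $\psi(z)=\int_{\gamma_{kl}}\Phi_{kl}(t)\,dt/(z-t)$. The $(k,l)$-entry of $A$ is
$$
\psi'-\psi\,\Phi_{kl}'/\Phi_{kl}=\sum_j\frac{b_j^{kl}}{z-a_j}=0.
$$
Thus $\psi$ is locally a constant multiple of $\Phi_{kl}$.

Every component of the complement of the arcs of type $(k,l)$ contains a non-admissible marked point. The inside of a loop contains the point it encircles, and the one remaining component contains $Q_{kl}$. If this point is $a_j$, then $\psi$ is holomorphic there, while $\Phi_{kl}$ is not, because $\beta_j^{kl}\notin\Z_{\geqslant0}$. If it is $\infty$, then $\psi$ tends to zero there, while $\Phi_{kl}$ does not. In both cases the constant is zero. Hence $\psi\equiv0$, its jumps vanish, and $c^{kl}=0$. \qed

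It remains to treat solutions whose sum is not diagonalizable. They come from normalized solutions with one more pole. Since \eqref{Schl} is invariant under translations, we may assume that all $a_i^0\ne0$.

\begin{proposition}\label{prop1}
Every triangular solution of \eqref{Schl} has the form
$$
B^{(i)}=S^{-1}\widetilde B^{(i)}S,\qquad S(a)=\lim_{\zeta\to0}\widetilde Y(\zeta,\tilde a)\,\widetilde Y(\zeta,\tilde a^0)^{-1},
$$
where $\widetilde B^{(i)}$ and $\widetilde Y$ are given by Theorem \ref{thm1} for the $N+1$ points $\tilde a=(1/a_1,\ldots,1/a_N,0)$.
\end{proposition}

{\it Proof.} Take the initial data $B^{(1)}(a^0),\ldots,B^{(N)}(a^0),-\sum_iB^{(i)}(a^0)$ at $\tilde a^0$. They are normalized, so Theorem \ref{thm2} provides $\widetilde B^{(i)}$ and $\widetilde Y$.

The product under the limit equals $I$ at $\tilde a^0$. It solves the deformation equations in \eqref{Lax} with respect to $\tilde a_1,\ldots,\tilde a_N$, whose coefficients are holomorphic at $\zeta=0$. Hence $S$ exists, $S(a^0)=I$, and $\partial S/\partial\tilde a_i=\widetilde B^{(i)}S/\tilde a_i$. Direct differentiation shows that $Y=S^{-1}\widetilde Y(1/z,\tilde a)$ satisfies \eqref{Lax} with the matrices $S^{-1}\widetilde B^{(i)}S$. So these matrices solve \eqref{Schl}, and they have the given initial values. \qed

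\section{Application to superelliptic curves}\label{s_super}

Assume \eqref{prog} with $q=n/m\ne0$. Then $\Phi_{kl}=w^{(l-k)n}$, and an arc with a branch of $w$ is an arc on $X_a$. Put $j_s=k_s-k_{s-1}$. The forms \eqref{forms} become meromorphic $r$-forms on $X_a^r$:
\begin{equation}\label{super}
\Omega_i^\k=\frac nm\,\frac{w_1^{j_1n}\ldots w_r^{j_rn}}{(z_2-z_1)\ldots(z_r-z_{r-1})}\sum_{s=1}^r\frac{j_s}{z_s-a_i}\;dz_1\ldots dz_r.
\end{equation}
For $r=1$ these are the differentials in \eqref{old}, up to a constant factor.

In this case no node is needed. For each pair $k<l$ choose arcs $e_1^{kl},\ldots,e_{N-1}^{kl}$, so that together they form a network:
\begin{enumerate}
\item[(a)] if $n>0$, then $e_j^{kl}$ is a path from $a_N$ to $a_j$;
\item[(b)] if $n<0$, then $e_j^{kl}$ is a loop based at $\infty$ around $a_j$; loops around the same point are nested, and loops around different points bound disjoint regions.
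\end{enumerate}

\begin{corollary}\label{cor1}
Formulas \eqref{b} and \eqref{super}, with $\gamma_{kl}=\sum_{j=1}^{N-1}c_j^{kl}e_j^{kl}$ and arbitrary $c_j^{kl}\in\C$, give every normalized triangular solution with these exponents exactly once.
\end{corollary}

{\it Proof.} The ends are admissible and there is no condition \eqref{bal}. Each component of the complement of the arcs of one type contains a non-admissible point: $\infty$ in case (a), and one of $a_1,\ldots,a_N$ in case (b). So the proof of Theorem \ref{thm2} applies. \qed

\begin{example}
{\rm For $p=3$, the entries $b_i^{12}$ and $b_i^{23}$ are integrals of $q\,w^ndz/(z-a_i)$ over independent chains $\gamma_{12}$ and $\gamma_{23}$, and
$$
b_i^{13}=2q\int_{\gamma_{13}}\frac{w^{2n}dz}{z-a_i}+q\int_{\gamma_{12}\times\gamma_{23}}\frac{w_1^nw_2^n}{z_2-z_1}\Bigl(\frac1{z_1-a_i}+\frac1{z_2-a_i}\Bigr)dz_1dz_2.
$$}
\end{example}

The next statement enlarges the family of rational solutions in \cite[Th.\,4]{DGS}.

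\begin{corollary}\label{cor2}
Let $n<0$, and let $c_j^{kl}=0$ unless $m$ divides $l-k$. Then the solution is rational in $a$. In particular, if $q$ is a negative integer, all triangular solutions are rational.
\end{corollary}

{\it Proof.} We claim that on each component of the complement of the network, $\Psi_{kl}$ is rational in $(z,a)$, with poles in $z$ only at the $a_j$. By induction on $l$, each density in \eqref{rec} on a loop of non-zero weight is such a function and is $O(1/t)$ at infinity. Its Cauchy integral is then a sum of residues, which proves the claim. Now apply \eqref{B}. For the last assertion, note that $\sum_iB^{(i)}$ has distinct eigenvalues, so every solution is conjugate to a normalized one. \qed

\section{Algebraic independence of multiple periods}\label{s_ind}

In this section $N\geqslant3$, $p\geqslant3$, and \eqref{prog} holds with a complex $q\ne0$. Let $K_1$ be the field generated over $\C(a)$ by all solutions of the homogeneous systems
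\begin{equation}\label{JP}
db_i=rq\sum_{j\ne i}(b_i-b_j)\,d\ln(a_i-a_j),\qquad\sum_ib_i=0,
\end{equation}
for $r=1,\ldots,p-1$. By Theorem \ref{thm2} with $p=2$, these solutions are one-dimensional integrals. For rational $q$ they include all the periods \eqref{old}. For $2\leqslant r\leqslant p-1$, let $K_r$ be generated over $K_1$ by the entries $b_i^{kl}$ with $l-k\leqslant r$ of all normalized solutions.

Call a field {\it semisimple} if it is generated over $\C(a)$ by a finite-dimensional space $W$ of holomorphic germs with the following property. The germs continue along all paths in a Zariski open subset of $\C^N$, and the monodromy preserves $W$ and acts on it completely reducibly. The monodromy on the cohomology of a smooth projective family is completely reducible \cite[Th.\,4.2.6]{De}. So the periods of differentials of the first and second kind, on any algebraic family of compact curves parametrized by $a$, generate a semisimple field.

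We shall use the condition
\begin{equation}\label{H}
dq\notin\Z\ \mbox{ for }1\leqslant d\leqslant10(p-1),\qquad Nrq\notin\Z\ \mbox{ for }1\leqslant r\leqslant p-1,
\end{equation}
where $d$ and $r$ are integers. It holds for every $q\notin\mathbb Q$. For $q=n/m$ it holds if $m>\max(N,10)(p-1)$, and also if $m>10(p-1)$ is coprime to $N$.

\begin{theorem}\label{thm3}
Let $K$ be any semisimple field, for instance $\C(a)$.
\begin{enumerate}
\item[\rm(a)] Under condition \eqref{H}, for $2\leqslant r\leqslant p-1$ the transcendence degree of $KK_r$ over $KK_{r-1}$ is the positive number $\Delta_r$ defined in \eqref{count}.
\item[\rm(b)] If $2q\notin\Z$ and $-4q$ is not a positive integer, then some normalized solution has an entry that is transcendental over $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm For $N=3$ we have $\Delta_2=2$, $\Delta_3=12$, $\Delta_4=32$. Part (b) applies whenever $n>0$ and $m\geqslant3$. In particular, if $m$ and $N$ are also coprime, the general solution is not algebraic over the field of periods \eqref{old}. Some condition on $q$ is necessary, by Corollary \ref{cor2}. We do not determine the transcendence degrees for all the rational $q$ excluded by \eqref{H}.}
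\end{remark}

\subsection{The universal solution}\label{s_univ}

For $1\leqslant r\leqslant p-1$ let $V_r$ be spanned by symbols $x_1^r,\ldots,x_N^r$ of degree $r$, with the single relation $\sum_ix_i^r=0$. Let $\L=\bigoplus_r\L_r$ be the free Lie algebra on $\bigoplus_rV_r$, modulo the elements of degree at least $p$.

Adjoin an element $\Lambda$ with $[\Lambda,u]=rq\,u$ for $u\in\L_r$. System \eqref{Schl} is completely integrable in any finite-dimensional Lie algebra. Solve it with the initial data $\Lambda+\sum_rx_i^r$, and write the solution as $\Lambda+\sum_rg(a)x_i^r$, where $g(a)$ is a degree-preserving endomorphism of the Lie algebra $\L$. Then \eqref{Schl} becomes the linear system
\begin{equation}\label{KZ}
dg=g\,\omega,\qquad\omega=\sum_{i<j}\theta_{ij}\,d\ln(a_i-a_j),\qquad g(a^0)={\rm id}.
\end{equation}
Here $\theta_{ij}=\theta_{ji}$ is the derivation of $\L$ given by
\begin{equation}\label{theta}
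\theta_{ij}x_i^r=rq\,(x_i^r-x_j^r)-\sum_{s=1}^{r-1}[x_i^s,x_j^{r-s}],\qquad\theta_{ij}x_h^r=0\quad(h\ne i,j).
\end{equation}
Summing \eqref{theta} over $j$ shows that $\sum_{i<j}\theta_{ij}$ acts on $\L_r$ as the scalar $Nrq$.

By \eqref{KZ}, $g(a)$ is an automorphism, and analytic continuation replaces $g$ by $\sigma g$ with a constant graded automorphism $\sigma$. Let $G$ be the Zariski closure of this monodromy group. Let $U$ be the unipotent group of all graded automorphisms that act trivially on $\L/[\L,\L]=\bigoplus_rV_r$. Let $\bar G$ be the image of $G$ in $\prod_r{\rm GL}(V_r)$.

Write $g(a)x_i^r$, for $i<N$, in fixed bases of $V_r$ and $[\L,\L]_r$. We call the resulting functions of $a$ the {\it linear} and the {\it nonlinear coefficients} of degree $r$. The linear ones form a fundamental matrix of \eqref{JP}, so they generate $K_1$.

Normalized matrix initial data define a homomorphism $\rho$ from $\L$ to matrices, which sends $x_i^r$ to the $r$-th superdiagonal part of $B^{(i)}(a^0)$. The corresponding solution has the superdiagonals $\rho(g(a)x_i^r)$. Distinct associative words of degree $r$ in the $x_i^s$, $i<N$, have distinct monomials in the initial data as their $(1,r+1)$-entries. So the functionals $u\mapsto\rho(u)_{1,r+1}$ span the dual space of $\L_r$. Consequently, $K_r$ is generated over $K_{r-1}$ by the nonlinear coefficients of degree $r$.

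There are $\Delta_r$ of these coefficients. Indeed, in degrees below $p$ the enveloping algebra of $\L$ has the Hilbert series
$$
\Bigl(1-\frac{(N-1)\tau}{1-\tau}\Bigr)^{-1}=\frac{1-\tau}{1-N\tau}.
$$
The Poincar\'e--Birkhoff--Witt theorem and Witt's formula then give $\dim\L_r=\frac1r\sum_{d|r}\mu(d)N^{r/d}$ for $2\leqslant r<p$. Thus $(N-1)\dim[\L,\L]_r=\Delta_r$, and this number is positive for $N\geqslant3$.

Theorem \ref{thm3}(a) will follow from the inclusion $U\subset G$.

\subsection{The linear and the quadratic parts of the monodromy}

The next lemma is of a known kind, see \cite[Ch.\,1]{Ka} and \cite{MN}. We prove the form we need.

\begin{lemma}\label{lem2}
Under \eqref{H}, the group $\bar G$ is reductive and its Lie algebra contains $\bigoplus_r\mathfrak{sl}(V_r)$.
\end{lemma}

{\it Proof.} System \eqref{JP} is a form of Lauricella's system $E_D$. Its monodromy is irreducible when $rq\notin\Z$ and $Nrq\notin\Z$ \cite{MS}. Hence $\bar G$ is reductive.

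Fix $r$. On $V_r$ the operator $\theta_{ij}$ has rank one and the eigenvalue $2rq\notin\Z$. So the monodromy is generated by the images of positive loops around the hyperplanes $a_i=a_j$, and these have the form $\sigma=I+(\zeta_r-1)\Pi_\sigma$. Here $\Pi_\sigma$ is a projector of rank one, and $\zeta_r=e^{4\pi\i rq}$ has infinite order or order at least $6$.

Let $\mathfrak p$ be the Lie algebra generated by the $\Pi_\sigma$. It acts irreducibly. Fix one projector $\Pi$, with image $\ell$, and grade $\mathfrak p$ by the eigenvalues of ${\rm ad}\,\Pi$. The subspace $\ell+\mathfrak p_{-1}\ell$ is $\mathfrak p$-invariant, so $\mathfrak p_{-1}={\rm Hom}(\ell,\ker\Pi)$. Dually, $\mathfrak p_1={\rm Hom}(\ker\Pi,\ell)$. Hence $\mathfrak p=\mathfrak{gl}(V_r)$.

Let $\mathfrak h$ be the Lie algebra of the image of $\bar G$ in ${\rm GL}(V_r)$. The eigenvalues $1,\zeta_r^{\pm1}$ of ${\rm Ad}\,\sigma$ are distinct, so ${\rm ad}\,\Pi_\sigma$ is a polynomial in ${\rm Ad}\,\sigma$ and preserves $\mathfrak h$. Thus $\mathfrak h$ is an ideal of $\mathfrak{gl}(V_r)$. Either it contains $\mathfrak{sl}(V_r)$, or the monodromy is finite modulo scalars.

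In the latter case take two generators $\sigma,\sigma'$. If $\Pi_\sigma$ and $\Pi_{\sigma'}$ have the same image, then $\sigma^{-1}\sigma'$ is unipotent, hence trivial. Otherwise the two images span a plane, on which $\sigma,\sigma'$ generate a finite subgroup of ${\rm PGL}_2(\C)$. In such a subgroup all elements of order at least $6$ have the same fixed points. This forces $\Pi_\sigma\Pi_{\sigma'}=\Pi_{\sigma'}\Pi_\sigma=0$. So all generators commute, which contradicts irreducibility, since $\dim V_r\geqslant2$.

Therefore the derived Lie algebra of $\bar G$ maps onto each $\mathfrak{sl}(V_r)$. Suppose it is not the whole direct sum. By the Goursat--Ribet lemma, its projection to some two summands is the graph of an isomorphism $\mathfrak{sl}(V_r)\cong\mathfrak{sl}(V_s)$, $r\ne s$. This isomorphism commutes with the monodromy, so $\zeta_r=\zeta_s^{\pm1}$. That contradicts \eqref{H}. \qed

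For $r\leqslant s$ with $r+s<p$, let $M_{rs}$ be the quotient of $\L_{r+s}$ by all brackets of length at least three and by the spaces $[V_{r'},V_{s'}]$ with $\{r',s'\}\ne\{r,s\}$. Graded automorphisms act on the exact sequence
\begin{equation}\label{ext}
0\to[V_r,V_s]\to M_{rs}\to V_{r+s}\to0.
\end{equation}
Here $[V_r,V_s]$ is $V_r\otimes V_s$ if $r<s$, and $\bigwedge^2V_r$ if $r=s$.

\begin{lemma}\label{lem3}
Assume \eqref{H}, or assume that $r=s=1$ and $q$ is as in Theorem \ref{thm3}{\rm(b)}. Then \eqref{ext} does not split as a sequence of $G$-modules.
\end{lemma}

{\it Proof.} Suppose $R_0$ is a $G$-equivariant projector of $M_{rs}$ onto $[V_r,V_s]$. Then $R=g^{-1}R_0g$ is a single-valued projector onto the same subspace, and $dR=[R,\omega]$. This system has logarithmic poles, so $R$ is meromorphic at generic points of the hyperplanes $a_i=a_j$.

Suppose $R$ has a pole of order $d$ along $a_i=a_j$. Its leading coefficient lies in ${\rm Hom}(V_{r+s},[V_r,V_s])$. So $-d$ is an eigenvalue of $\theta_{ij}$ on $V_{r+s}$ minus an eigenvalue on $[V_r,V_s]$. These differences lie among $0$, $\pm2rq$, $\pm2sq$, $\pm2(r+s)q$. For $r=s=1$ they lie among $0$, $\pm2q$, $4q$. By assumption none of them is a negative integer.

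Hence $R$ has no poles, and by Hartogs' theorem it is holomorphic on $\C^N$. Since $\sum_{i<j}\theta_{ij}$ is scalar on $M_{rs}$, we have $\sum_ia_i\partial_iR=0$. So $R$ is constant, and it commutes with every $\theta_{ij}$.

Put $y_h=Rx_h^{r+s}$. Then $\sum_hy_h=0$, and $\theta_{ij}y_h=0$ for $i,j\ne h$. As $q\ne0$, the kernel of $\theta_{ij}$ on $V_r\otimes V_s$ is the tensor product of its kernels on the factors. On $V_r$, the common kernel of the $\theta_{ij}$ with $i,j\ne h$ is $\C x_h^r$. Thus $y_h$ is a multiple of $x_h^r\otimes x_h^s$.

If $r=s$, then $y_h=0$ by antisymmetry. If $r<s$, the $N$ tensors $x_h^r\otimes x_h^s$ are linearly independent, since $N\geqslant3$. So $\sum_hy_h=0$ again gives $y_h=0$ for all $h$. Applying $R$ to \eqref{theta}, we obtain
$$
0=-\theta_{12}y_1=\begin{cases}x_1^r\otimes x_2^s-x_2^r\otimes x_1^s,& r<s,\\ x_1^r\wedge x_2^r,& r=s.\end{cases}
$$
This is false, because $x_1^r$ and $x_2^r$ are linearly independent. \qed

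\subsection{Proof of Theorem \ref{thm3}}

First we show that $U\subset G$ under \eqref{H}. The Lie algebra of $U$ is $\mathfrak u=\bigoplus_{d\geqslant1}\mathfrak u_d$, where $\mathfrak u_d$ consists of the degree-preserving derivations that raise the length of brackets by $d$. In particular,
$$
\mathfrak u_1=\bigoplus_{r\leqslant s,\ r+s<p}T_{rs},\qquad T_{rs}={\rm Hom}(V_{r+s},[V_r,V_s]).
$$
The $T_{rs}$ are irreducible modules over $\bigoplus_r\mathfrak{sl}(V_r)$. They are pairwise non-isomorphic, as one sees by listing the summands that act non-trivially. By Lemma \ref{lem2}, the image of ${\rm Lie}(G\cap U)$ in $\mathfrak u/\mathfrak u_{\geqslant2}\cong\mathfrak u_1$ is a sum of some of them.

If $T_{rs}$ were missing, the connected group $G\cap U$ would act trivially on $M_{rs}$. Then $G$ would act on $M_{rs}$ through the reductive group $\bar G$, and \eqref{ext} would split. This contradicts Lemma \ref{lem3}. So the image is all of $\mathfrak u_1$.

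Next, $\mathfrak u_1$ generates $\mathfrak u$. For $\lambda\in V_r^*$ and $u\in[\L,\L]_r$, let $\xi_{\lambda,u}$ be the derivation that sends $x\in V_r$ to $\lambda(x)u$ and kills the other $V_s$. The space $\mathfrak u_d$ is spanned by the $\xi_{\lambda,[u,y]}$, where $u\in\L_s$ is a bracket of length $d$ and $y\in V_{r-s}$. Let $d\geqslant2$. Since $\dim V_s\geqslant2$, we can choose $x\in V_s$ and $\nu\in V_s^*$ with $\nu(x)=1$, and with $\nu(y)=0$ in case $r-s=s$. Evaluating on the generators gives
$$
\xi_{\lambda,[u,y]}=\bigl[\xi_{\nu,u},\,\xi_{\lambda,[x,y]}\bigr]\in[\mathfrak u_{d-1},\mathfrak u_1].
$$
Thus $\mathfrak u_{\geqslant2}=[\mathfrak u,\mathfrak u]$. A subalgebra of a nilpotent Lie algebra that maps onto its abelianization is the whole algebra. Hence $U\subset G$, and $U$ is the unipotent radical of $G$.

Now let $f$ be a basis of a space $W$ that generates a semisimple field. Suppose $F(a,f(a),g(a))\equiv0$ for a polynomial $F$. This relation persists under the joint monodromy of $f$ and $g$, and therefore under its Zariski closure $\widehat G$. The unipotent radical of $\widehat G$ maps onto that of $G$. It acts trivially on $W$, because $W$ is completely reducible. Consequently,
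\begin{equation}\label{rel}
F(a,f(a),u\,g(a))\equiv0\qquad\mbox{for all $u$ in the unipotent radical of $G$.}
\end{equation}

For (a), apply this to $KK_1$, which is semisimple by Lemma \ref{lem2}. The set $Ug(a)$ consists of all graded automorphisms with the same linear coefficients as $g(a)$. It is an affine space with the nonlinear coefficients as coordinates. By \eqref{rel}, the nonlinear coefficients of all degrees are algebraically independent over $KK_1$. The count in Section \ref{s_univ} now proves (a).

For (b), Lemma \ref{lem3} shows that $M_{11}$ is not completely reducible, so the unipotent radical of $G$ is non-trivial. Suppose that all entries of all normalized solutions were algebraic over $K$. Then so would be all entries of $g$, by Section \ref{s_univ}. By \eqref{rel}, the orbit of $g(a)$ under the unipotent radical would be finite for generic $a$. This is impossible, since that group is connected, non-trivial and acts freely. \qed

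\end{document}
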